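\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\tr}{\mathrm{Tr}\,}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\eps}{\epsilon}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mE}{\mathcal{E}}

\title{Note About Spectral Curve of Non-Relativistic String\\ in $AdS_5\times S^5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a Lax connection with non-trivial spectral curve for the bosonic non-relativistic string in string Newton--Cartan $AdS_5\times S^5$. It is the limit of the relativistic connection when the spectral parameter is scaled with the speed of light. We prove that it generates infinitely many independent conserved charges, which are in involution on the whole phase space. We also show that a different limit, taken along time and an angle of $S^5$, is not integrable.
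\end{abstract}

\section{Introduction}

Non-relativistic limits of string theory \cite{GO} isolate sectors in which holography may be simple enough to be solved. The relativistic string in $AdS_5\times S^5$ is integrable, and its classical solutions are described by the spectral curve of a Lax connection \cite{BPR,BKSZ}. It is natural to ask how much of this structure survives the limit.

This question was raised by Kluso\v{n} \cite{K}, who chose the global time $t$ and an angle $\phi$ of $S^5$ as the longitudinal directions. We call this the $(t,\phi)$ limit. He proposed a connection that is flat when the stress tensor of the transverse fields vanishes, and argued that it gives charges in involution. Most later work concerns the limit of Gomis, Gomis and Kamimura \cite{GGK}, in which the longitudinal directions span an $AdS_2$ inside $AdS_5$. We call this the $AdS_2$ limit; its target space is known as string Newton--Cartan $AdS_5\times S^5$. Lax pairs for string Newton--Cartan backgrounds were discussed in \cite{Roy}, and a coset action with a Lax connection for the $AdS_2$ limit was found in \cite{FvT,FN}. However, the eigenvalues of its monodromy computed in \cite{FNO} do not depend on the spectral parameter. As stressed in the recent review \cite{Rev}, the spectral curve is then trivial and does not generate a tower of charges. For the simpler background $\mathbb{R}\times S^2$, quadratic charges were recently extracted from a monodromy at isolated resonant values of the spectral parameter \cite{Ban}.

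Our aim is to find the missing spectral curve. In static gauge the $AdS_2$ limit is a theory of free fields \cite{GGK}, so the existence of some conserved quantities is not in doubt. The problem is to obtain them from a monodromy and to relate them to the relativistic charges. Let $1/\eps$ be the speed of light and $z$ the relativistic spectral parameter. We will see that as $\eps\to0$ the non-trivial part of the curve moves to $z\sim\eps^{\mp1}$, where an expansion at fixed $z$ cannot detect it.

Our results for the closed string in the $AdS_2$ limit are the following.
\begin{enumerate}
\item There is a connection $L(\lambda)$ with values in $su(2,2)\oplus su(4)$, polynomial in $\lambda$, whose flatness is equivalent to the equations of motion. No condition on the stress tensor is needed.
\item The spectral curve of every solution is the limit of relativistic spectral curves at $z=2\lambda/\eps$.
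\item All spectral invariants of the monodromy Poisson commute. Infinitely many of them are functionally independent, both in the $AdS_5$ part and in the $S^5$ part.
\end{enumerate}
An infinite commuting family is also obtained for the string stretched across global $AdS_2$. For the $(t,\phi)$ limit we reach the opposite conclusion. The condition used in \cite{K} allows only constant transverse fields, and the $\sigma$-independent solutions form a Hamiltonian system that is not Liouville integrable with meromorphic integrals. We also answer in the negative the question of \cite{K} whether its background solves the supergravity equations.

Several ingredients are known. The chiral current of a scalar with $m^2=2$ in two-dimensional (anti-)de Sitter space was studied in \cite{FHS,CLP}, see also \cite{Cruz}. Scaling the spectral parameter to obtain a chiral linear problem is familiar from conformal limits of Hitchin systems and sigma models \cite{Gai,KLT}. Our $S^5$ charges have the form of Pohlmeyer's invariants of the flat string \cite{Pohl}, and for a single $AdS$ fluctuation our linear problem reduces to that of Camassa and Holm \cite{CH}. Testing integrability on a finite-dimensional truncation follows \cite{BPZ,ST}.

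Our analysis is classical and bosonic. We exhibit a complete set of action variables, but we do not prove that the spectral invariants alone form a maximal commuting family. This question, the fermions and the quantization of the curve remain open.

In section \ref{second} we recall the two limits. Section \ref{third} gives the Poisson brackets of the chiral currents in the $AdS_2$ limit. Section \ref{fourth} treats the $(t,\phi)$ limit, and section \ref{fifth} contains the Lax connection and the proofs of the three statements above.

\section{Non-Relativistic Limits of String in $AdS_5\times S^5$}\label{second}

For the $(t,\phi)$ limit one writes the metric of unit radius as
\begin{equation}
ds^2=-\cosh^2\!\rho\,dt^2+\cos^2\!\theta\,d\phi^2+G_{MN}dX^MdX^N ,
\end{equation}
where $G=d\rho^2+\sinh^2\!\rho\,d\Omega_3^2+d\theta^2+\sin^2\!\theta\,d\tilde\Omega_3^2$. Let $\ba_{\alpha\beta}$ be the pull-back of the first two terms. When $t$ and $\phi$ are scaled to infinity, the divergent part of the Nambu--Goto action is cancelled by $B=\cosh\rho\cos\theta\,dt\wedge d\phi$, and what remains is \cite{K}
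\begin{equation}\label{SK}
S=-\frac{\tau_F}{2}\int d\tau d\sigma\sqrt{-\det\ba}\;\ba^{\alpha\beta}G_{MN}\p_\alpha X^M\p_\beta X^N .
\end{equation}

For the $AdS_2$ limit we use normal coordinates $\eps x^a$, $a=1,2,3$, around $AdS_2\subset AdS_5$, and $\eps y^i$, $i=1,\dots,5$, around a point of $S^5$. Then
\begin{equation}\label{metric}
ds^2=\cosh^2(\eps|x|)\,ds^2_{AdS_2}+\eps^2(dx\cdot dx+dy\cdot dy)+O(\eps^4).
\end{equation}
A closed non-relativistic string has to wind a longitudinal circle. We therefore take
\begin{equation}\label{ads2}
ds^2_{AdS_2}=-e^{2u}dX^+dX^-,\qquad X^\pm=X^0\pm X^1,\qquad e^{u}=\frac{\kappa}{\cosh\kappa X^0},
\end{equation}
with $X^1\simeq X^1+2\pi$. This is an identification by a boost of $AdS_5$. The parameter $\kappa>0$ is arbitrary and absorbs the winding number. With tension $\tau_F/\eps^2$, the divergent term of the action is cancelled by the volume form of $AdS_2$, which is a closed two-form. The limit $\eps\to0$ gives \cite{GGK}
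\begin{equation}\label{SG}
S=-\frac{\tau_F}{2}\int d\tau d\sigma\sqrt{-\det\ba}\,\Big[\ba^{\alpha\beta}(\p_\alpha x\cdot\p_\beta x+\p_\alpha y\cdot\p_\beta y)+2x\cdot x\Big],
\end{equation}
where $\ba$ is now the pull-back of (\ref{ads2}).

In both actions $\ba$ is non-degenerate, so any variation of the longitudinal fields is a reparametrization. Their equations thus follow from the transverse ones, and static gauge can be imposed in the action.

Let $\sigma^\pm=\tau\pm\sigma$ and $\p_\pm=\frac12(\p_\tau\pm\p_\sigma)$. In any coordinates in which $\ba=-e^{2u}d\sigma^+d\sigma^-$, the theory (\ref{SG}) is described by the vanishing of
\begin{equation}\label{eom}
\mE_u=\p_+\p_-u+\tfrac14e^{2u},\qquad
\mE_x=\p_+\p_-x+\tfrac12e^{2u}x,\qquad
\mE_y=\p_+\p_-y .
\end{equation}
The first equation states that $\ba$ is locally $AdS_2$.

\section{Hamiltonian Analysis of Non-Relativistic String}\label{third}

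We consider (\ref{SG}) in the static gauge $X^0=\tau$, $X^1=\sigma$. The phase space consists of smooth periodic fields $x,y$ and their momenta $\tau_F\dot x,\tau_F\dot y$. We introduce the currents
\begin{equation}\label{Wj}
W^a=\p_+^2x^a-2\p_+u\,\p_+x^a,\qquad j^i=\p_+y^i ,
\end{equation}
and define $\tilde W,\tilde j$ by replacing $\p_+$ with $\p_-$. On solutions of (\ref{eom}) we have $\p_-j=0$ and
\begin{equation}
\p_-W=-\tfrac12\p_+(e^{2u}x)+\tfrac12e^{2u}\p_+x+\p_+u\,e^{2u}x=0 .
\end{equation}
Hence time evolution acts on $W$ and $j$ as a translation of $\sigma$.

Put $\p=\p_\sigma$ and $b=\dot u=-\kappa\tanh\kappa\tau$, so that $e^{2u}=\kappa^2-b^2=-\dot b$. Eliminating $\ddot x$ from (\ref{Wj}) we obtain
\begin{equation}
W=\mathsf{A}(\p)\dot x+\mathsf{B}(\p)x,\qquad
\mathsf{A}=\tfrac12(\p-b),\qquad \mathsf{B}=\tfrac12(\p^2-b\p+b^2-\kappa^2),
\end{equation}
and $\tilde W$ is the same expression with $\p\to-\p$. The bracket of $W$ with itself is $\tau_F^{-1}[\mathsf{B}(\p)\mathsf{A}(-\p)-\mathsf{A}(\p)\mathsf{B}(-\p)]\delta(\sigma-\sigma')$, in which $b$ cancels. We find
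\begin{equation}\label{PB}
\begin{split}
\{W^a(\sigma),W^b(\sigma')\}&=-\frac{\delta^{ab}}{2\tau_F}\,D\,\delta(\sigma-\sigma'),\qquad D\equiv\p^3-\kappa^2\p ,\\
\{j^i(\sigma),j^k(\sigma')\}&=\frac{\delta^{ik}}{2\tau_F}\,\p\,\delta(\sigma-\sigma') .
\end{split}
\end{equation}
The bracket of $W$ with $\tilde W$ contains $\mathsf{B}(\p)\mathsf{A}(\p)-\mathsf{A}(\p)\mathsf{B}(\p)=0$. In the same way $\{j,\tilde j\}=0$.

For the Fourier modes, (\ref{PB}) reads
\begin{equation}\label{modes}
\{W^a_n,W^b_m\}=\frac{in(n^2+\kappa^2)}{4\pi\tau_F}\delta^{ab}\delta_{n+m,0},\qquad
\{j^i_n,j^k_m\}=\frac{in}{4\pi\tau_F}\delta^{ik}\delta_{n+m,0}.
\end{equation}
For each $|n|\neq0$ these brackets are non-degenerate, and the four currents have as many modes as the canonical variables. Therefore the non-zero modes of $W,\tilde W,j,\tilde j$, together with the zero modes of the canonical variables, are linear coordinates on the phase space. The quantities
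\begin{equation}\label{actions}
I^a_n=\frac{4\pi\tau_F|W^a_n|^2}{n(n^2+\kappa^2)},\qquad I^i_n=\frac{4\pi\tau_F|j^i_n|^2}{n},\qquad n>0,
\end{equation}
their tilded partners, and $W^a_0=\tilde W_0^a$, $j^i_0=\tilde j^i_0$ are conserved and commute. There is one for each degree of freedom. These are the action variables of the free theory.

\section{Non-Integrability of the $(t,\phi)$ Limit}\label{fourth}

The connection of \cite{K} was shown to be flat when the stress tensor of (\ref{SK}) vanishes. This means that $G_{MN}\p_\alpha X^M\p_\beta X^N$ is proportional to $\ba_{\alpha\beta}$. Contract this relation twice with either null vector of $\ba$. Since $G$ is positive definite, the derivative of $X^M$ along that vector is zero. So the only real solutions in this sector have constant $X^M$.

To study the other solutions we set $t=\tau$, $\phi=\sigma$ and take $X^M$ independent of $\sigma$, which is a consistent truncation. In units $2\pi\tau_F=1$ its Hamiltonian is
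\begin{equation}\label{Hhom}
H=\frac{\cosh\rho}{2\cos\theta}\,G^{MN}p_Mp_N .
\end{equation}
This is a rational function in the stereographic coordinates of \cite{K}. For each energy $E>0$ there is a radial solution with $\theta=0$ and $\dot\rho^2=2E\cosh\rho$. On it, the term of second order in the spectral parameter in the trace of the monodromy of \cite{K} is proportional to $G^{MN}p_Mp_N=2E/\cosh\rho$, which is not conserved.

We now show that (\ref{Hhom}) has no complete set of integrals at all. We use the theorem of Morales-Ruiz and Ramis \cite{MR}. Suppose that a complex analytic Hamiltonian system with $n$ degrees of freedom has $n$ independent commuting integrals that are meromorphic near a non-constant complex trajectory $\mathcal{C}$. Then the differential Galois group of the variational equation along $\mathcal{C}$ has abelian identity component. Since this group contains the monodromy group, the same holds for the Zariski closure of the latter.

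Let $\mathcal{C}$ be the complexified radial solution. A fluctuation $\vartheta$ of one Cartesian coordinate on the sphere decouples from the others, and its quadratic Lagrangian is $\dot\vartheta^2/(2\cosh\rho)-E\vartheta^2/2$. With $\rho$ as the independent variable its equation is $2\vartheta_{\rho\rho}-\tanh\rho\,\vartheta_\rho+\vartheta=0$. In terms of $w=-\sinh^2\rho$ this becomes
\begin{equation}\label{hyp}
w(1-w)\vartheta_{ww}+\Big(\frac12-\frac34w\Big)\vartheta_w-\frac18\vartheta=0 .
\end{equation}
This is the hypergeometric equation with parameters $(-1\pm i\sqrt7)/8$ and $1/2$. Its exponent differences at $w=0,1,\infty$ are $1/2$, $3/4$ and $i\sqrt7/4$. The local monodromies $m_0,m_1,m_\infty\in PGL(2,\mathbb{C})$ satisfy $m_0m_1m_\infty=1$, and their eigenvalue ratios are $-1$, $-i$ and $e^{-\pi\sqrt7/2}$.

Let $\mathcal{G}$ be the Zariski closure of the group they generate. The element $m_\infty$ is diagonalizable and has infinite order, so $\mathcal{G}$ contains the maximal torus $\mathbb{T}$ through it. If the identity component of $\mathcal{G}$ were abelian, it would equal $\mathbb{T}$, and $\mathcal{G}$ would normalize $\mathbb{T}$. Elements of the normalizer outside $\mathbb{T}$ have order two, while $m_1$ has order four. Hence $m_1\in\mathbb{T}$. But then the eigenvalue ratio of $m_0=(m_1m_\infty)^{-1}$ would not have unit modulus, which is a contradiction.

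The curve $\mathcal{C}$ is algebraic and $w$ is a non-constant rational function on it. Hence the monodromy group of the equation for $\vartheta$ along $\mathcal{C}$ has finite index in that of (\ref{hyp}), and its closure has the same identity component. We conclude that \emph{the system (\ref{Hhom}) is not Liouville integrable with meromorphic integrals}. The string (\ref{SK}) is therefore non-integrable in the usual sense \cite{BPZ,ST}.

The background of this limit is not a supergravity solution either. The type II dilaton equation
\begin{equation}
R+4\nabla^2\Phi-4(\nabla\Phi)^2-\tfrac1{12}(dB)_{mnp}(dB)^{mnp}=0
\end{equation}
does not involve Ramond--Ramond fields. Here $R=0$, while $(dB)_{mnp}(dB)^{mnp}=-6(\tanh^2\rho+\tan^2\theta)$ diverges at $\theta=\pi/2$. No dilaton that is smooth on $AdS_5\times S^5$ can solve it.

\section{Integrability of Non-Relativistic String}\label{fifth}

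We return to the $AdS_2$ limit. Let $\gamma_a$ be the Pauli matrices, $\bx=x^a\gamma_a$, and let $\Gamma_i$ be Hermitian $4\times4$ gamma matrices of $SO(5)$. Define
\begin{equation}
K=-\p_+u+\lambda\p_+\bx,\qquad C=\tfrac14e^{2u}(2\lambda\bx-1),\qquad \mT=(\p_+x)^2+(\p_+y)^2 .
\end{equation}
Our Lax connection is $L=L^A\oplus L^S$, where $L^A$ is written in $2\times2$ blocks:
\begin{equation}\label{Lax}
L^A_+=\begin{pmatrix}K&1\\-\lambda^2\mT&-K\end{pmatrix},\quad
L^A_-=\begin{pmatrix}0&0\\C&0\end{pmatrix},\qquad
L^S_+=i\lambda\,\p_+y^i\,\Gamma_i,\quad L^S_-=0 .
\end{equation}
A second connection $\tilde L$ is obtained by exchanging $+$ and $-$.

The linear problem $\p_\pm\Psi=L_\pm\Psi$ has curvature $F=\p_-L_+-\p_+L_-+[L_+,L_-]$. The diagonal blocks of $F^A$ are $\pm(\p_-K+C)$, and the lower left block is $-\lambda^2\p_-\mT-(\p_+C+KC+CK)$. Since $\p_+C+KC+CK=\lambda^2e^{2u}x\cdot\p_+x$ identically, we obtain
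\begin{equation}
F^A=\begin{pmatrix}-\mE_u+\lambda\mE_x\cdot\gamma&0\\-2\lambda^2(\p_+x\cdot\mE_x+\p_+y\cdot\mE_y)&\ \mE_u-\lambda\mE_x\cdot\gamma\end{pmatrix},\qquad
F^S=i\lambda\,\mE_y\cdot\Gamma .
\end{equation}
Thus \emph{for $\lambda\neq0$ the connection (\ref{Lax}) is flat if and only if the equations of motion hold}.

The connection simplifies after the periodic gauge transformation $\Psi^A\to\left(\begin{smallmatrix}1&0\\K&1\end{smallmatrix}\right)\Psi^A$. On shell it sets $L^A_-$ to zero and turns $L^A_+$ into $\left(\begin{smallmatrix}0&1\\U&0\end{smallmatrix}\right)$ with $U=\p_+K+K^2-\lambda^2\mT$. In static gauge $(\p_+u)^2-\p_+^2u=\kappa^2/4$, and the spatial components $L_\sigma=L_+-L_-$ become
\begin{equation}\label{Hill}
L^A_\sigma=\begin{pmatrix}0&1\\U&0\end{pmatrix},\qquad
U=\frac{\kappa^2}{4}+\lambda W\cdot\gamma-\lambda^2T,\qquad
L^S_\sigma=i\lambda\,j\cdot\Gamma ,
\end{equation}
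where $T=j\cdot j$. The $AdS_5$ problem is the $2\times2$ matrix Hill equation $\psi''=U\psi$.

Let $M^A(\lambda)$ and $M^S(\lambda)$ be the monodromies of (\ref{Hill}) around the string. They are entire in $\lambda$, and their conjugacy classes are conserved because time evolution translates $W$ and $j$. Their characteristic equations define the spectral curve. For example, for the string $x=0$, $y=v\tau$ the eigenvalues are
\begin{equation}
\exp\big(\pm\pi\sqrt{\kappa^2-\lambda^2v^2}\big)\qquad\text{and}\qquad\exp(\pm i\pi\lambda|v|).
\end{equation}
They depend on $\lambda$ although the connection is independent of $\sigma$. For the connection studied in \cite{FNO} this was proved to be impossible.

\subsection{Non-Relativistic Limit of the Spectral Curve}

We now derive (\ref{Lax}) from the relativistic string in conformal gauge. Split the current of a coset representative as $dg\,g^{-1}=\mA+\mP$, where $\mA$ lies in the stabilizer algebra. The standard Lax connection \cite{BPR,BKSZ} is
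\begin{equation}\label{Lrel}
L^{rel}_\pm=\mA_\pm+z^{\pm1}\mP_\pm .
\end{equation}
Let
\begin{equation}
e=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad f=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad h=\begin{pmatrix}1&0\\0&-1\end{pmatrix}
\end{equation}
be block matrices, with $\gamma_a$ acting inside the blocks. In $su(2,2)$ the coset directions are $e,f,h\gamma_a$, the stabilizer $so(1,4)$ is spanned by $h,e\gamma_a,f\gamma_a,i\gamma_a$, and the $AdS_5$ metric is $\tr\mP^2$. We represent $AdS_2$ by $g_2$ with $dg_2\,g_2^{-1}=\omega h+\theta^+e+\theta^-f$, where
\begin{equation}\label{frame}
\theta^+=dX^+,\qquad \theta^-=-\tfrac14e^{2u}dX^-,\qquad \omega=-\frac{\p u}{\p X^+}dX^+ .
\end{equation}
This current is flat, since it is (\ref{Lax}) at $\lambda=0$, and it is periodic in $X^1$. For $g=\exp(\frac\eps2h\bx)g_2$ we use that conjugation by the first factor multiplies $e$ by $\exp(\eps\bx)$ and $f$ by $\exp(-\eps\bx)$. This gives
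\begin{equation}
\begin{split}
\mA&=\omega h+\frac{\sinh(\eps|x|)}{|x|}(\theta^+e-\theta^-f)\bx+O(\eps^2),\\
\mP&=\cosh(\eps|x|)(\theta^+e+\theta^-f)+\frac\eps2h\,d\bx+O(\eps^3),
\end{split}
\end{equation}
where the omitted terms commute with $h$. On the sphere we take $g=\exp(\frac{i\eps}2y\cdot\Gamma)$. Then $\mA=O(\eps^2)$, $\mP=\frac{i\eps}2dy\cdot\Gamma+O(\eps^3)$, and the metric is $-\tr\mP^2$. Together these reproduce (\ref{metric}). Writing $\theta^+_\pm,\theta^-_\pm$ for the world-sheet components of $\theta^+,\theta^-$, the Virasoro constraints are
\begin{equation}\label{Vir}
4\cosh^2(\eps|x|)\,\theta^+_\pm\theta^-_\pm+\eps^2\big[(\p_\pm x)^2+(\p_\pm y)^2\big]+O(\eps^4)=0 .
\end{equation}

Take any non-relativistic solution in static gauge. Consider relativistic closed strings whose fields and first derivatives at $\tau=0$ converge uniformly to those of this solution. Such families always exist. Indeed, keep $X^0=0$, $X^1=\sigma$, $x,y,\dot x,\dot y$ fixed and regard (\ref{Vir}) as equations for $\dot X^\pm$. At $\eps=0$ they read $(\dot X^+\pm1)(\dot X^-\mp1)=0$. The root $\dot X^+=\dot X^-=1$ is non-degenerate, so it persists for small $\eps$ and supplies relativistic Cauchy data.

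For any such family, conjugate (\ref{Lrel}) by the constant matrix $z^{-h/2}$, which sends $e\to e/z$ and $f\to zf$, and put
\begin{equation}
z=\frac{2\lambda}{\eps}.
\end{equation}
Since $\theta^+_+\to1$, the constraint (\ref{Vir}) gives $\theta^-_+=-\eps^2\mT/(4\theta^+_+)+O(\eps^4)$. Therefore the $AdS_5$ part of the connection is
\begin{equation}
\begin{split}
L^{rel}_+&=\omega_+h+\theta^+_+e+\lambda h\,\p_+\bx-\frac{\lambda^2\mT}{\theta^+_+}f+O(\eps^2),\\
L^{rel}_-&=\omega_-h+\theta^-_-(1-2\lambda\bx)f+O(\eps^2).
\end{split}
\end{equation}
By (\ref{frame}) this converges to $L^A_\pm$. The sphere part converges to $L^S_\pm$. The convergence is uniform in $\sigma$ and locally uniform in $\lambda\neq0$, so the monodromies converge as well. Hence \emph{the characteristic polynomials of the relativistic monodromies at $z=2\lambda/\eps$ tend to those of $M^A(\lambda)$ and $M^S(\lambda)$}. The region $z\sim\eps$ gives the curve of $\tilde L$ in the same way, up to the sign of $\lambda$.

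If instead $z$ is held fixed, the same formulas give $L(\lambda=0)$. The eigenvalues then tend to $e^{\pm\pi\kappa}$ and $1$ for every $z$ and every transverse configuration. This explains why a limit at fixed spectral parameter yields a trivial curve.

\subsection{Poisson Brackets of Conserved Charges}

The spectral invariants are generated by the traces $\tr M(\lambda)^k$. Their variation is
\begin{equation}\label{var}
\delta\,\tr M^k=\int\tr(N\,\delta L_\sigma),\qquad N'=[L_\sigma,N],
\end{equation}
where $N(\sigma)$ is $k$ times the $k$-th power of the monodromy based at $\sigma$. All integrals are over one period. Since $N$ is periodic, we may integrate by parts freely, and the derivatives of delta functions in (\ref{PB}) need no regularization. We take two spectral parameters with $\lambda\mu\neq0$ and $\lambda^2\neq\mu^2$. The remaining values follow by continuity.

\paragraph{Sphere with sphere.} For $F=\tr M^S(\lambda)^k$ put $p_i=\tr(N\Gamma_i)$ and $s_{il}=\frac12\tr(N[\Gamma_i,\Gamma_l])$. Then $\delta F=i\lambda\int p_i\delta j^i$, and (\ref{var}) implies
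\begin{equation}\label{sph}
p_i'=2i\lambda\,s_{il}j_l,\qquad s_{il}'=2i\lambda\,(p_ij_l-p_lj_i).
\end{equation}
Let $q_i,r_{il}$ be the same objects for a second trace, at $\mu$. The bracket is proportional to $\int p\cdot q'$. Using (\ref{sph}) directly, and again after an integration by parts, we find
\begin{equation}
\int p\cdot q'=\frac{\mu}{2\lambda}\int r_{il}s_{il}',\qquad
\int p\cdot q'=-\int q\cdot p'=\frac{\lambda}{2\mu}\int r_{il}s_{il}' .
\end{equation}
As $\lambda^2\neq\mu^2$, the bracket vanishes.

\paragraph{Sphere with $AdS_5$.} The matrix $M^A$ depends on $j$ only through $T=j\cdot j$. The bracket of $T(\sigma)$ with a sphere trace is proportional to $j\cdot p'=2i\lambda s_{il}j_ij_l=0$. So these brackets vanish too.

\paragraph{$AdS_5$ with $AdS_5$.} Here both $W$ and $T$ contribute. Let $n_{11},P,n_{21},n_{22}$ be the blocks of $N$, with $P$ in the upper right corner. Equation (\ref{var}) reads
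\begin{equation}
n_{11}'=n_{21}-PU,\quad P'=n_{22}-n_{11},\quad n_{21}'=Un_{11}-n_{22}U,\quad n_{22}'=UP-n_{21}.
\end{equation}
For $\Sigma=n_{11}+n_{22}$ it follows that
\begin{equation}\label{PS}
\Sigma'=[U,P],\qquad P'''=(UP+PU)'+UP'+P'U-[U,\Sigma].
\end{equation}
We now write $P=p_0+p\cdot\gamma$ and $\Sigma=s_0+2i\,s\cdot\gamma$. For a function $V$ let $D_V=4V\p+2V'$. Like $D$, this operator is antisymmetric. In components, (\ref{PS}) becomes
\begin{align}
Dp_0&=-\lambda^2D_Tp_0+\lambda D_{W^a}p^a,\label{e0}\\
Dp^a&=-\lambda^2D_Tp^a+\lambda D_{W^a}p_0+4\lambda(W\times s)^a,\label{e1}\\
s'&=\lambda\,W\times p .\label{e2}
\end{align}
For $F=\tr M^A(\lambda)^k$ we have $\delta F=2\int(\lambda\,p\cdot\delta W-\lambda^2p_0\,\delta T)$. Let $q_0,q,r$ be the analogues of $p_0,p,s$ for a second trace $G$, at $\mu$. The brackets (\ref{PB}) imply $\{T(\sigma),T(\sigma')\}=\frac1{2\tau_F}D_T\delta(\sigma-\sigma')$, and hence
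\begin{equation}\label{FG}
\{F,G\}=\frac{2\lambda\mu}{\tau_F}(\lambda\mu\,a_0-d),\qquad a_0=\int p_0D_Tq_0,\qquad d=\int p\cdot Dq .
\end{equation}
To evaluate this we introduce
\begin{equation}
a_1=\int p\cdot D_Tq,\quad b_1=\int p^aD_{W^a}q_0,\quad b_2=\int p_0D_{W^a}q^a,\quad c=\int s\cdot r' .
\end{equation}
We compute $\int p_0Dq_0$ from (\ref{e0}) in two ways, letting $D$ act on $q_0$ or on $p_0$. This gives $-\mu^2a_0+\mu b_2=-\lambda^2a_0+\lambda b_1$, that is,
\begin{equation}\label{r1}
\lambda b_1-\mu b_2=(\lambda^2-\mu^2)a_0 .
\end{equation}
We treat $d$ in the same way with (\ref{e1}). By (\ref{e2}), $p\cdot(W\times r)=-r\cdot s'/\lambda$ and $q\cdot(W\times s)=-s\cdot r'/\mu$. Therefore
\begin{equation}
d=-\mu^2a_1+\mu b_1+\frac{4\mu}{\lambda}c,\qquad
d=-\lambda^2a_1+\lambda b_2+\frac{4\lambda}{\mu}c .
\end{equation}
Multiply the first relation by $\lambda^2$, the second by $\mu^2$, and subtract. The terms with $a_1$ and $c$ cancel, and (\ref{r1}) gives
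\begin{equation}
(\lambda^2-\mu^2)d=\lambda\mu(\lambda b_1-\mu b_2)=\lambda\mu(\lambda^2-\mu^2)a_0 .
\end{equation}
So $d=\lambda\mu a_0$ and (\ref{FG}) vanishes. The contribution of $W$ is cancelled by that of the term $-\lambda^2T$ in $U$, whose coefficient was fixed by the relativistic Virasoro constraint.

The same argument applies to $\tilde L$, and the tilded currents commute with the untilded ones. Thus \emph{all spectral invariants of $L$ and $\tilde L$ are in involution on the whole phase space}.

\subsection{Independence of Conserved Charges}

Let $Q^A_k$ and $Q^S_k$ be the coefficients of $\lambda^{2k}$ in $\tr M^A$ and $\tr M^S$. They are polynomial functionals of $W$ and $j$. We compute their gradients at two convenient points, denoting the coefficient of $\lambda^m$ by a superscript $(m)$.

First take $j=0$ and $W=(0,0,\cos\sigma)$. Then $N$ commutes with $\gamma_3$, and (\ref{e0}), (\ref{e1}) reduce to
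\begin{equation}
Dp_0=\lambda D_{\cos\sigma}\,p^3,\qquad Dp^3=\lambda D_{\cos\sigma}\,p_0 .
\end{equation}
At $\lambda=0$ we have $p^3=0$ and $p_0=2\sinh(\pi\kappa)/\kappa\neq0$. The highest harmonic of $D_{\cos\sigma}e^{im\sigma}$ is $i(2m+1)e^{i(m+1)\sigma}$, and $D$ multiplies $e^{im\sigma}$ by $-im(m^2+\kappa^2)$. By induction, $p_0^{(m)}$ for even $m$ and $p^{3(m)}$ for odd $m$ are trigonometric polynomials of degree exactly $m$. Hence $\delta Q^A_k/\delta W^3=2p^{3(2k-1)}$ has degree exactly $2k-1$. These gradients, for $k\geq1$, are linearly independent modulo constants.

Next take $j=(\cos\sigma,2\sin\sigma,0,0,0)$. In (\ref{sph}) only $p_1,p_2$ and $s_{12}$ are non-zero. Since $\int j=0$, we have $p^{(1)}=0$, so $s_{12}^{(2)}$ is constant. Expanding the ordered exponential shows that it is a non-zero multiple of the area of the ellipse traced by $\int^\sigma j$. The coefficient of $e^{i\sigma}$ in $(j_1,j_2)$ is $(\nu_1,\nu_2)=(\frac12,-i)$. Up to non-zero numbers, the step from $s_{12}$ to $p$ in (\ref{sph}) multiplies the highest harmonic by $(\nu_2,-\nu_1)e^{i\sigma}$. Two consecutive steps multiply the highest harmonic of $s_{12}$ by $(\nu_1^2+\nu_2^2)e^{2i\sigma}=-\frac34e^{2i\sigma}$. Hence $\delta Q^S_k/\delta j=ip^{(2k-1)}$ has degree exactly $2k-3$. These gradients, for $k\geq2$, are also linearly independent modulo constants.

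Now choose finitely many of the charges $Q^A_{k\geq1}$, $Q^S_{k\geq2}$ and their tilded partners. Their Jacobian with respect to the non-zero modes of $W,j,\tilde W,\tilde j$ is block triangular, because $Q^S$ does not depend on $W$ and the two chiralities share only zero modes. We have shown that each diagonal block has a maximal minor that is not identically zero. These minors are continuous polynomials on a linear space, so their product is non-zero on an open dense set. Therefore \emph{any finite set of these charges is functionally independent on an open dense subset of the phase space}.

The lowest charge provides a check of the normalizations. At first order in $\lambda$, equation (\ref{e1}) gives $p^{(1)}_n=-2p_0^{(0)}W_n/(n^2+\kappa^2)$ for $n\neq0$. Integrating $\delta F$ we find
\begin{equation}
Q^A_1=-\frac{4\sinh\pi\kappa}{\kappa\,\tau_F}\sum_{n>0}n\Big(\sum_aI^a_n+\sum_iI^i_n\Big)+\text{terms in }W_0,\ j_0 .
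\end{equation}
This is the oscillator level of one chirality, with equal weight for all eight polarizations.

\subsection{String Stretched Across $AdS_2$}

Finally we drop the identification of $X^1$ and consider a string that fills global $AdS_2$, so that $e^u=1/\sin\sigma$ with $0<\sigma<\pi$. The normalizable solutions of (\ref{eom}) that vanish at the boundary are
\begin{equation}
x=\sum_{n\geq2}\alpha_ne^{-in\tau}(n\cos n\sigma-\cot\sigma\sin n\sigma)+\mathrm{c.c.},\qquad
y=\sum_{n\geq1}\beta_ne^{-in\tau}\sin n\sigma+\mathrm{c.c.},
\end{equation}
where we take rapidly decreasing coefficients. The squared norms of the mode functions are $\frac\pi2(n^2-1)$ and $\frac\pi2$. So for each polarization $\{\alpha_n,\bar\alpha_n\}=-i/[\pi\tau_Fn(n^2-1)]$ and $\{\beta_n,\bar\beta_n\}=-i/(\pi\tau_Fn)$. The currents (\ref{Wj}) are
\begin{equation}
W=-\frac12\sum_{n\geq2}n(n^2-1)\alpha_ne^{-in\sigma^+}+\mathrm{c.c.},\qquad
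j=\frac12\sum_{n\geq1}n\beta_ne^{-in\sigma^+}+\mathrm{c.c.}
\end{equation}
They are periodic in $\sigma^+$ and obey (\ref{modes}) with $\kappa^2=-1$. The central modes $W_0,W_{\pm1},j_0$ are zero. Moreover $(\p_+u)^2-\p_+^2u=-\frac14$, so (\ref{Hill}) holds with the same value of $\kappa^2$, now as a linear problem in $\sigma^+$.

The proof of involution did not use the value of $\kappa^2$. The proof of independence of the $Q^S_k$ used only non-zero modes, at a point with $j_0=0$. Hence the monodromy over one period of $\sigma^+$ generates infinitely many independent conserved charges in involution for this string as well.

\end{document}
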